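\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label={(\roman*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand\RR{\mathbb{R}}
\newcommand\PP{\mathbb{P}}
\newcommand\EE{\mathbb{E}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\FF{\mathcal{F}}
\newcommand\e{\mathrm{e}}
\newcommand\dd{\mathrm{d}}
\newcommand\one{\mathbf{1}}

\begin{document}

\title{An Exact Criterion for Donsker's Theorem\\ under Step Reinforcement with Mutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bertoin proved that a random walk with square integrable steps, which repeats a uniformly chosen past step with probability $p<1/2$, rescales to a noise reinforced Brownian motion. We let the past step be recalled with a weight depending on its type, and then be altered by a Markov kernel. The mechanism is encoded by an operator $K$, assumed bounded on $L^2$ and ergodic, with no spectral gap. If the centered step function $g$ is square integrable and
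$$\int_0^\infty \e^{-s}\|\e^{sK}g\|^2\,\dd s<\infty,$$
then Donsker's invariance principle holds with an explicit Gaussian limit. In every other case, the walk escapes in probability from all intervals of length $O(\sqrt n)$. Under a Harris condition this dichotomy holds from almost every initial type; without it, the invariance principle may fail from every initial type.

\medskip\noindent
\textbf{Keywords:} Reinforcement, Invariance Principle, Measure-Valued P\'olya Urn, Branching Process.

\noindent
\textbf{Mathematics Subject Classification:} 60F17; 60G50; 60J80.
\end{abstract}

\section{Introduction}

Let $K$ be a bounded operator on a real Hilbert space, and $g$ a vector for which
\begin{equation}\label{E:sigma}
\sigma^2(g)=\int_0^\infty \e^{-s}\|\e^{sK}g\|^2\,\dd s
\end{equation}
is finite. We are interested in the centered Gaussian process $G=(G(t))_{t\geq0}$ such that
\begin{equation}\label{E:cov}
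\EE(G(t)G(s))=\int_0^s\big\langle (t/u)^Kg,(s/u)^Kg\big\rangle\,\dd u\qquad\text{for }0\leq s\leq t,
\end{equation}
where $a^K=\e^{(\ln a)K}$. If $g$ is a unit eigenvector with eigenvalue $p<1/2$, then \eqref{E:cov} equals $t^ps^{1-p}/(1-2p)$, and $G$ is the \emph{noise reinforced Brownian motion} $\hat B$ with parameter $p$. Bertoin \cite[Theorem 3.3]{Be} showed that, for $0<p<1/2$, this process is the scaling limit of any walk with square integrable steps which repeats a uniformly chosen past step with probability $p$ and takes a fresh step otherwise.

Our aim is to determine exactly how far this invariance principle extends when the memory of the walker is neither uniform nor faithful. Steps carry types in an arbitrary measurable space. A past step is recalled with a probability proportional to a weight depending on its type, and this type then mutates according to a Markov kernel. We shall show that the finiteness of \eqref{E:sigma} is both necessary and sufficient for Donsker's theorem, the limit being $G$. In the converse, not even the integrability of the steps is assumed. One consequence is that $\hat B$ is universal with respect to the memory mechanism, and not only with respect to the step distribution. Another is that mere tightness on the scale $\sqrt n$ forces the whole invariance principle.

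Bertoin's theorem has been extended to negative reinforcement by Bertenghi and Rosales-Ortiz \cite{BR}, and made almost sure by Hu and Zhang \cite{HZ}. In these models the centered step is an eigenfunction, so one scalar martingale governs the walk. Peres and Qin \cite{PQ} study the transition probabilities of walks whose recalled steps are transformed. With finitely many types, our model is a P\'olya urn, and the functional limit theorems of Janson \cite{J04} apply; this is how the elephant random walk is treated in \cite{BB}. The lack of such a theory for infinitely many types is pointed out in \cite{Be} and in \cite[Remark 4.1]{J04}.

Laws of large numbers for urns with infinitely many types are proved in \cite{BT,MM,MV}. The work closest to ours is that of Janson, Mailler and Villemonais \cite{JMV}. They obtain central limit theorems for balanced urns, under a spectral gap assumption and a Lyapunov condition of order $q>2$, and they leave open the unbalanced case and the case $q=2$. Dean and Horton \cite{DH} prove functional limit theorems for branching Markov processes whose mean semigroup has a finite spectral expansion. These works give sufficient conditions on the spectrum, whereas \eqref{E:sigma} bears on a single function, in the spirit of the Kipnis--Varadhan condition \cite{KV}, and is exact. On the other hand, \cite{JMV,DH} also describe fluctuations larger than $\sqrt n$, and allow removals and other initial states; we do not address these questions.

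As in \cite{AK,J04,Be}, we embed the walk in a branching process and apply the martingale functional central limit theorem (FCLT). Ergodicity alone makes the fluctuations created after time $\varepsilon n$ Gaussian, and a maximal inequality bounds the influence of the earlier steps by the tail of the integral \eqref{E:sigma}. For the converse, we exhibit conditionally independent summands in the walk and bound its concentration function.

\section{Some properties of the limit process}\label{s:basic}

We write $C$ for a finite constant which may change from line to line. Since $K$ commutes with $\e^{sK}$, and $\|g\|\leq \e^{\|K\|}\|\e^{sK}g\|$ for $0\leq s\leq1$, we have
\begin{equation}\label{E:norms}
\sigma(Kg)\leq\|K\|\,\sigma(g)\qquad\text{and}\qquad\|g\|\leq C\sigma(g).
\end{equation}
When $\sigma(g)<\infty$, a change of variables also gives
\begin{equation}\label{E:tail}
\sigma^2(\e^{rK}g)=\e^r\int_r^\infty\e^{-s}\|\e^{sK}g\|^2\,\dd s=o(\e^r)\qquad\text{as }r\to\infty.
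\end{equation}

The right side of \eqref{E:cov} is the Gram kernel of the functions $u\mapsto\one_{u\leq t}(t/u)^Kg$, so it is a covariance. We have $\EE(G(t)^2)=t\sigma^2(g)$, and $G$ has the Brownian scaling property. For $0<s\leq t$,
\begin{equation}\label{E:incr}
\EE\big(|G(t)-G(s)|^2\big)=\int_s^t\|(t/u)^Kg\|^2\,\dd u+s\,\sigma^2\big((t/s)^Kg-g\big)\leq C(t-s).
\end{equation}
Indeed, $\|(t/s)^K-I\|\leq C(t-s)/s$ when $t\leq2s$, and otherwise the left side is at most $4t\sigma^2(g)\leq8(t-s)\sigma^2(g)$. By Kolmogorov's criterion, we may take $G$ continuous.

If $K$ is a normal operator and $\rho$ is the spectral measure of $g$, then
\begin{equation}\label{E:normal}
\sigma^2(g)=\int\frac{\rho(\dd z)}{(1-2\operatorname{Re}z)^+},
\end{equation}
with $1/0=\infty$. If $K$ is self-adjoint, \eqref{E:cov} becomes $\int t^ps^{1-p}(1-2p)^{-1}\rho(\dd p)$. Then $G$ is a superposition of independent noise reinforced Brownian motions, with parameters distributed according to $\rho$.

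\section{An invariance principle with reinforcement and mutations}

Let $E$ be a measurable space of types and $K(x,\dd y)$ a kernel on $E$ with $w(x)=K(x,E)\in(0,\infty)$. It acts on functions by $Kg(x)=\int g(y)K(x,\dd y)$, and on measures by $\alpha K=\int K(x,\cdot)\alpha(\dd x)$. Let $\hat X_1$ have law $\nu$, and define recursively
\begin{equation}\label{E:model}
\PP(\hat X_{n+1}\in\dd y\mid\hat X_1,\ldots,\hat X_n)=\frac{K(\hat X_1,\dd y)+\cdots+K(\hat X_n,\dd y)}{w(\hat X_1)+\cdots+w(\hat X_n)}.
\end{equation}
Thus a past step of type $x$ is recalled with weight $w(x)$ and mutates according to $K(x,\cdot)/w(x)$. A step of type $x$ moves the walker by $f(x)$, where $f:E\to\RR$ is measurable, so the walk is
$$\hat S(n)=f(\hat X_1)+\cdots+f(\hat X_n).$$
The walk of \cite{Be} with step distribution $\mu$ corresponds to
\begin{equation}\label{E:simon}
E=\RR,\qquad f(x)=x,\qquad K(x,\cdot)=p\delta_x+(1-p)\mu,\qquad\nu=\mu.
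\end{equation}
In general, $(\hat X_n)$ is the sequence of draws from a measure-valued P\'olya urn, which need not be balanced.

Multiplying $K$ by a constant does not affect \eqref{E:model}, so we normalize its leading eigenvalue to be $1$. The following is in force from now on.

\begin{assumption}\label{A}
There is a probability measure $\mu$ with $\mu K=\mu$ such that $K$ is bounded on $L^2(\mu)$, and the solutions in $L^2(\mu)$ of $Kg=g$ are the multiples of a function $h>0$ with $\mu(h)=1$.
\end{assumption}

Boundedness on $L^2(\mu)$ is automatic when $w$ is bounded, since $(Kg)^2\leq wK(g^2)$. For uniform recall, that is $w=1$, the assumption just says that $\mu$ is an ergodic invariant law of the Markov kernel $K$. From now on, \eqref{E:sigma} and \eqref{E:cov} refer to the Hilbert space $L^2(\mu)$.

\begin{theorem}\label{T1}
Suppose that $\nu K\leq c\mu$ for some constant $c$. Let $f$ be any measurable function.
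\begin{enumerate}
\item If $f\in L^2(\mu)$ and $g=f-\mu(f)$ satisfies $\sigma(g)<\infty$, then as $n\to\infty$,
$$\left(\frac{\hat S(\lfloor nt\rfloor)-nt\mu(f)}{\sqrt n}\right)_{t\geq0}\ \Longrightarrow\ G$$
for the Skorokhod topology, where $G$ has covariance \eqref{E:cov}.
\item In every other case, we have for all $A>0$
$$\lim_{n\to\infty}\ \sup_{b\in\RR}\ \PP\big(|\hat S(n)-b|\leq A\sqrt n\big)=0.$$
\end{enumerate}
\end{theorem}

In particular, the invariance principle holds as soon as $(\hat S(n)-b_n)/\sqrt n$ is tight along a subsequence for some constants $b_n$, for instance when $\liminf n^{-1}\mathrm{Var}(\hat S(n))<\infty$.

The condition on $\nu$ holds when $\nu\leq c\mu$. Both conclusions pass to countable mixtures of initial laws, so they hold for every $\nu\ll\mu$. An urn whose initial composition is dominated by $c\mu$ is also covered: start from an additional type $x_0$ for which $K(x_0,\cdot)$ is that composition.

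When $g$ is an eigenfunction, we get the following universality statement.

\begin{corollary}\label{C1}
In the setting of Theorem \ref{T1}, suppose that $f\in L^1(\mu)$ and that $g=f-\mu(f)\neq0$ satisfies $Kg=pg$ for some $p\in\RR$. If $f\in L^2(\mu)$ and $p<1/2$, the rescaled walk converges to $\|g\|\hat B$, where $\hat B$ has parameter $p$. Otherwise conclusion (ii) holds.
\end{corollary}

For real steps and uniform recall, the hypothesis only requires the mean of the new step to be an affine function of the recalled step. The choice \eqref{E:simon} gives Bertoin's theorem. The kernel $p\delta_{-x}+(1-p)\lambda$, with $\lambda$ a step distribution, has eigenvalue $-p$ and gives the weak invariance principle for negative reinforcement in \cite{BR,HZ}. In the next two examples, the position of the spectrum does not decide the outcome.

\begin{example}
Let $\lambda$ be a symmetric law on $\RR$, $f(x)=x$, $\nu=\lambda$, and
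$$K(x,\cdot)=a(x)\delta_x+b(x)\lambda.$$
Here $a\geq0$ and $b>0$ are even and bounded, $\sup a<1$, and $\lambda(b/(1-a))=1$. Both the weight of a step and its chance of being repeated may thus depend on its length. Assumption \ref{A} holds with $\mu\propto\lambda/(1-a)$ and $h\propto b/(1-a)$. On odd functions, $K$ is the multiplication by $a$. Hence the invariance principle holds if and only if
$$\int_{x\neq0}\frac{x^2}{(1-2a(x))^+}\,\lambda(\dd x)<\infty.$$
Both outcomes occur when the essential supremum of $a$ is $1/2$.
\end{example}

\begin{example}
Let $E=\RR/\ZZ$, let $\nu=\mu$ be the Lebesgue measure, and let $K(x,\cdot)=\delta_{x+\theta}$ with $\theta$ irrational. The mutation is deterministic, and the spectrum of $K$ is the whole unit circle. By \eqref{E:normal}, the invariance principle holds if and only if $f\in L^2(\mu)$ and its Fourier coefficients $c_k$ satisfy
$$\sum_{k\neq0,\ c_k\neq0}\frac{|c_k|^2}{(1-2\cos(2\pi k\theta))^+}<\infty.$$
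\end{example}

We next ask whether the first type can be fixed. Write $\PP_x$ for the law when $\nu=\delta_x$, and $\PP_\mu$ for the law when $\nu=\mu$. We say that $K$ satisfies the \emph{Harris condition} if $K^\ell(x,\dd y)\geq k(x,y)\mu(\dd y)$ for some $\ell\geq1$ and some measurable $k\geq0$ which is not $\mu\otimes\mu$-a.e.\ zero.

\begin{theorem}\label{T2}
\leavevmode
\begin{enumerate}
\item Under the Harris condition, for every measurable $f$, the conclusions of Theorem \ref{T1} hold under $\PP_x$ for $\mu$-a.e.\ $x$.
\item There are an ergodic Markov kernel $K$ and a bounded centered $f$ with $0<\sigma(f)<\infty$ such that, for every $x$, $\hat S(n)/\sqrt n$ tends to $0$ in $L^2(\PP_x)$ along a subsequence.
\end{enumerate}
\end{theorem}

The proofs use the Athreya--Karlin embedding \cite{AK}. Consider a population with one ancestor of type $\hat X_1$. Nobody dies, and each individual of type $x$ gives birth to children with types in $\dd y$ at rate $K(x,\dd y)$, independently of the others. Let $Z_t$ be the point measure of the types present at time $t$, let $Y_t=Z_t(1)$, and let $(\FF_t)$ be the natural filtration. Summing over generations gives $\EE_x(Z_t(\varphi))=\e^{tK}\varphi(x)$ for $\varphi\geq0$. When $\nu K\leq c\mu$, it follows that
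\begin{equation}\label{E:dom}
\EE\big(Z_t(K\varphi)\big)\leq\e^t\pi(\varphi)\quad\text{and}\quad
\EE\big(Z_t(\varphi)-\varphi(\hat X_1)\big)\leq\e^t\pi(\varphi),\qquad\varphi\geq0,
\end{equation}
with $\pi=c\mu$; the second bound is obtained by integrating the first. We use the letter $\pi$ because another measure will play this role in Section \ref{s:fixed}.

In particular there is no explosion. Let $0=\tau_1<\tau_2<\cdots$ be the birth times. The types listed in order of birth obey \eqref{E:model}, so we may assume that
$$\hat S(n)=Z_{\tau_n}(f).$$

\section{Proof of the invariance principle}\label{s:suff}

In this section and the next, we assume that $\nu K\leq c\mu$. We first establish a maximal inequality and a law of large numbers. We then study the fluctuations created after a late birth time, and deduce Theorem \ref{T1}(i).

The operator $K$ is a contraction of $L^1(\mu)$, whose elements we represent by finite measurable functions. For such a function $g$, the set where $\e^{tK}|g|<\infty$ for all $t$ has full $\mu$-measure, and carries $K(x,\cdot)$ for each of its points $x$. By \eqref{E:dom}, it contains every $\hat X_n$ a.s. We may therefore handle $K^jg$ and $\e^{tK}g$ pointwise, as absolutely convergent integrals and series. We abbreviate $K(g^2)$ to $Kg^2$, and use the notation $O_\PP$, $o_\PP$ for orders of magnitude in probability.

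\subsection{On a family of martingales}

The point process $(\tau_n,\hat X_n)_{n\geq2}$ has compensator $\dd s\,Z_sK(\dd y)$. Let $\psi_s(y)$ be a measurable function with $\mu(|\psi_s|)$ locally bounded in $s$. Then
$$M_t(\psi)=\sum_{n\geq2}\one_{\tau_n\leq t}\,\psi_{\tau_n}(\hat X_n)-\int_0^tZ_s(K\psi_s)\,\dd s$$
is a martingale. If $\|\psi_s\|$ is locally bounded, it is square integrable, with angle-bracket
\begin{equation}\label{E:bracket}
\langle M(\psi)\rangle_t=\int_0^tZ_s(K\psi_s^2)\,\dd s.
\end{equation}
We write $M_t(g)$ when $\psi_s=g$ for all $s$.

\begin{lemma}\label{L1}
For $g\in L^1(\mu)$, almost surely for all $0\leq u\leq t$,
\begin{align}
Z_t(g)&=Z_u(g)+M_t(g)-M_u(g)+\int_u^tZ_s(Kg)\,\dd s,\label{E:drift}\\
Z_t(g)&=Z_u(\e^{(t-u)K}g)+M_t(\psi)-M_u(\psi),\qquad\text{where }\psi_s=\e^{(t-s)K}g.\label{E:duh}
\end{align}
If $g\in L^2(\mu)$, then
\begin{equation}\label{E:second}
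\EE\big(|Z_t(g)-\e^{tK}g(\hat X_1)|^2\big)\leq\int_0^t\e^{t-s}\pi\big((\e^{sK}g)^2\big)\,\dd s,
\end{equation}
with equality when $\nu=\pi=\mu$.
\end{lemma}

\begin{proof}
The first identity is the definition of $M(g)$. For the second, note that $s\mapsto Z_s(\psi_s)$ jumps by $\psi_{\tau_n}(\hat X_n)$ at time $\tau_n$, and has derivative $-Z_s(K\psi_s)$ between births. Taking $u=0$ and using \eqref{E:bracket} and \eqref{E:dom} gives \eqref{E:second}. The case of equality follows from $\EE_\mu(Z_s(K\varphi))=\e^s\mu(\varphi)$.
\end{proof}

Define $\sigma_\pi(g)$ as in \eqref{E:sigma}, with the norm of $L^2(\pi)$, and set
$$\kappa_\pi(g)=2\pi(g^2)^{1/2}+2\sigma_\pi(Kg)+\pi(E)^{1/2}\sigma_\pi(g).$$
For $\pi=c\mu$, \eqref{E:norms} gives $\kappa_\pi(g)\leq C\sigma(g)$.

\begin{lemma}\label{L2}
For $g\in L^2(\mu)$ and $t\geq0$,
$$\EE\Big(\sup_{s\leq t}|Z_s(g)-g(\hat X_1)|\Big)\leq\e^{t/2}\kappa_\pi(g).$$
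\end{lemma}

\begin{proof}
We use \eqref{E:drift} with $u=0$. By Doob's inequality, $\EE(\sup_{s\leq t}|M_s(g)|)\leq2\e^{t/2}\pi(g^2)^{1/2}$. Next, \eqref{E:second} applied to $Kg$, and \eqref{E:dom} at time $0$, give
$$\EE|Z_s(Kg)|\leq\e^{s/2}\sigma_\pi(Kg)+\EE|K\e^{sK}g(\hat X_1)|\leq\e^{s/2}\sigma_\pi(Kg)+\pi(|\e^{sK}g|).$$
Integrate over $[0,t]$. By the Cauchy--Schwarz inequality, the last term contributes at most $\e^{t/2}\pi(E)^{1/2}\sigma_\pi(g)$.
\end{proof}

\subsection{A law of large numbers}

\begin{lemma}\label{L3}
There is a random variable $W\in(0,\infty)$ such that, for every $g\in L^1(\mu)$,
$$\lim_{t\to\infty}\e^{-t}Z_t(g)=W\mu(g)\qquad\text{in probability.}$$
\end{lemma}

\begin{proof}
Take first $g=h$, in a version which is positive everywhere. By \eqref{E:duh},
$$\e^{-t}Z_t(h)=\e^{-t}h(\hat X_1)+(1-\e^{-t})Kh(\hat X_1)+M_t(\psi),\qquad\psi_s=\e^{-s}h.$$
The martingale on the right is bounded in $L^2$. So $\e^{-t}Z_t(h)$ converges a.s.\ to a finite $W\geq0$, and $\EE(W\mid\hat X_1)=Kh(\hat X_1)>0$. Applying this with $\nu=\mu$, we see that $\PP_y(\liminf\e^{-t}Z_t(h)>0)>0$ for all $y$ outside a $\mu$-null set. Now the ancestor has infinitely many children, whose types avoid that null set a.s., and whose progenies are i.i.d.\ given $\hat X_1$. Almost surely, the lower limit is positive for one of these progenies. Hence $W>0$ a.s.

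Take next $g=(I-K)(hv)$ with $v$ bounded; we call such a function a coboundary. Note that $\mu(g)=0$. Put $a_j=t^j/j!$ and $a_{-1}=0$. Since $|K^j(hv)|\leq\|v\|_\infty h$ a.e.\ and the sequence $(a_j)$ is unimodal,
\begin{equation}\label{E:cob}
|\e^{tK}g|=\Big|\sum_{j\geq0}(a_j-a_{j-1})K^j(hv)\Big|\leq2\|v\|_\infty\,h\,\max_ja_j .
\end{equation}
Here $\max_ja_j=o(\e^t)$. Thus the right side of \eqref{E:second} is $o(\e^{2t})$, and
$$\EE|\e^{tK}g(\hat X_1)-g(\hat X_1)|\leq\int_0^t\pi(|\e^{sK}g|)\,\dd s=o(\e^t).$$
This proves the claim for coboundaries.

The operator $Qu=K(hu)/h$ is Markovian and preserves the probability measure $h\mu$. For bounded $u$, the mean ergodic theorem shows that $u_N=N^{-1}\sum_{j<N}Q^ju$ converges in $L^2(h\mu)$ to a bounded function fixed by $Q$. By Assumption \ref{A} this function is constant, and hence equal to $\mu(hu)$. Since $h(u-u_N)$ is a coboundary, $hu-\mu(hu)h$ is a limit of coboundaries in $L^1(\mu)$.

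The functions $hu$ are dense in $L^1(\mu)$. So for any $g\in L^1(\mu)$, we can find $g_k$ such that $g_k-\mu(g)h$ is a coboundary and $\sum_k\mu(|g-g_k|)<\infty$. The claim holds for each $g_k$. As $\pi(|g-g_k|)\to0$, the second bound in \eqref{E:dom} extends it to $g$.
\end{proof}

\begin{corollary}\label{C2}
As $m\to\infty$, $\tau_m-\ln m\to-\ln W$ in probability. Moreover, for all $g\in L^1(\mu)$ and $L>0$,
$$\sup_{0\leq r\leq L}\big|m^{-1}Z_{\tau_m+r}(g)-\e^r\mu(g)\big|\longrightarrow0\qquad\text{in probability.}$$
\end{corollary}

\begin{proof}
We may take $g\geq0$. Then $Z_t(g)$ is nondecreasing in $t$, so the convergence in probability $m^{-1}Z_{\ln m+r}(g)\to W\e^r\mu(g)$ is locally uniform in $r\in\RR$. For $g=1$ this gives the first claim, because $\tau_m$ is the time at which $Y$ reaches $m$. The second follows on replacing $r$ by $r+\tau_m-\ln m$.
\end{proof}

\subsection{Fluctuations after a late birth}

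We use the martingale FCLT in the following form \cite[Theorem VIII.3.22]{JS}. Consider a sequence of locally square integrable martingales started from $0$, whose angle-brackets converge in probability, at each time, to a continuous deterministic function $v$. Suppose that for each $\delta>0$, the compensator of the sum of the squares of the jumps exceeding $\delta$ in absolute value tends to $0$ in probability at each time. Then the sequence converges in distribution to a continuous Gaussian martingale with variance $v$.

Set
$$D_m(r;g)=m^{-1/2}\big(Z_{\tau_m+r}(g)-Z_{\tau_m}(\e^{rK}g)\big),\qquad r\geq0.$$
The next statement does not require $\sigma(g)$ to be finite.

\begin{proposition}\label{P1}
For every $g\in L^2(\mu)$, $D_m(\cdot\,;g)$ converges in distribution as $m\to\infty$ to a continuous centered Gaussian process with covariance
$$\int_0^{r\wedge r'}\e^s\big\langle\e^{(r-s)K}g,\e^{(r'-s)K}g\big\rangle\,\dd s .$$
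\end{proposition}

\begin{proof}
Fix an integer $L$. The function $g^*=\sum_{j\geq0}L^j|K^jg|/j!$ belongs to $L^2(\mu)$, and $|\e^{rK}g|\leq g^*$ for $r\leq L$.

Take finitely many $r_j\in[0,L]$ and $\theta_j\in\RR$, and put $\psi_s=\sum_j\theta_j\one_{s\leq r_j}\e^{(r_j-s)K}g$. By \eqref{E:duh}, $\sum_j\theta_jD_m(r_j;g)$ is the value at time $L$ of a locally square integrable martingale in the filtration $(\FF_{\tau_m+r})_{r\geq0}$. Its jumps are the $m^{-1/2}\psi_{\tau_n-\tau_m}(\hat X_n)$ for $n>m$, and its angle-bracket at time $r$ is
$$m^{-1}\int_0^rZ_{\tau_m+s}(K\psi_s^2)\,\dd s.$$
On each interval of $[0,L]$ delimited by the $r_j$, we have $|\psi_s^2-\psi_{s'}^2|\leq C|s-s'|\,g^*(Kg)^*$, and $g^*(Kg)^*\in L^1(\mu)$. We may thus approximate $\psi_s^2$ by step functions of $s$. Corollary \ref{C2} then shows that the bracket converges in probability to $\int_0^r\e^s\|\psi_s\|^2\dd s$.

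For any fixed $A$ and all large $m$, the compensator in the Lindeberg condition is at most
$$Cm^{-1}Z_{\tau_m+L}\big(K((g^*)^2\one_{g^*>A})\big).$$
This converges in probability to $C\e^L\mu((g^*)^2\one_{g^*>A})$, which tends to $0$ as $A\to\infty$. The martingale FCLT yields the convergence of the finite-dimensional distributions.

To prove tightness, we deduce from \eqref{E:drift} that
$$D_m(r;g)=m^{-1/2}\big(M_{\tau_m+r}(g)-M_{\tau_m}(g)\big)+\int_0^rD_m(s;Kg)\,\dd s.$$
The argument above, with $\psi_s=g$, shows that the first term converges in distribution to a continuous process. By the branching property, $\EE(Z_{\tau_m+s}(\varphi)\mid\FF_{\tau_m})=Z_{\tau_m}(\e^{sK}\varphi)$ for $\varphi\geq0$. Hence, for all $s\leq L$,
$$\EE\big(D_m(s;Kg)^2\mid\FF_{\tau_m}\big)\leq Lm^{-1}Z_{\tau_m}\big(\e^{LK}K((Kg)^*)^2\big)=O_\PP(1).$$
So $\int_0^LD_m(s;Kg)^2\dd s=O_\PP(1)$, and the $1/2$-H\"older norm of the second term on $[0,L]$ is bounded in probability. The sequence $D_m(\cdot\,;g)$ is therefore tight, with continuous limit points.
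\end{proof}

\subsection{Proof of Theorem \ref{T1}(i)}

We may assume that $\mu(f)=0$. Fix an integer $t_0\geq1$ and $\varepsilon\in(0,1)$, and put
$$m=\lfloor\varepsilon n\rfloor,\qquad L=1+\ln(t_0/\varepsilon),\qquad r_n(t)=\tau_{m\vee\lfloor nt\rfloor}-\tau_m .$$
By Corollary \ref{C2} with $g=1$, $r_n(t)\to\ln^+(t/\varepsilon)$ in probability, uniformly on $[0,t_0]$. Proposition \ref{P1} and the substitution $u=\varepsilon\e^s$ give
$$\sqrt{m/n}\,D_m(r_n(\cdot);f)\ \Longrightarrow\ G_\varepsilon\qquad\text{on }[0,t_0].$$
Here $G_\varepsilon$ is continuous, centered and Gaussian, and its covariance is \eqref{E:cov} with the integral restricted to $u\geq\varepsilon$. The increments of $G_\varepsilon$ have smaller variances than those of $G$. So \eqref{E:incr} and Kolmogorov's tightness criterion show that $G_\varepsilon\Rightarrow G$ as $\varepsilon\to0$.

The difference $\hat S(\lfloor nt\rfloor)-\sqrt m\,D_m(r_n(t);f)$ equals $\hat S(\lfloor nt\rfloor)$ if $\lfloor nt\rfloor\leq m$, and $Z_{\tau_m}(\e^{r_n(t)K}f)$ otherwise. On the event $\{r_n(t_0)\leq L\}$, whose probability tends to $1$, it is thus bounded for all $t\leq t_0$ by
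$$\Delta_n=\sup_{s\leq\tau_m}|Z_s(f)|+\int_0^L\sup_{s\leq\tau_m}|Z_s(K\e^{rK}f)|\,\dd r .$$
The contribution of the ancestor to this bound is finite and does not depend on $n$. On the event $\{\tau_m\leq\ln m+a\}$, we bound the rest using Lemma \ref{L2} at time $\ln m+a$. Corollary \ref{C2} and Markov's inequality give, for all $a,\delta>0$,
$$\limsup_{n\to\infty}\PP(\Delta_n>2\delta\sqrt n)\leq\PP(W\leq\e^{-a})+\delta^{-1}\e^{a/2}\eta_\pi(\varepsilon),$$
where
\begin{equation}\label{E:eta}
\eta_\pi(\varepsilon)=\sqrt\varepsilon\,\Big(\kappa_\pi(f)+\int_0^L\kappa_\pi(K\e^{rK}f)\,\dd r\Big).
\end{equation}
By \eqref{E:norms} and \eqref{E:tail}, $\kappa_\pi(K\e^{rK}f)=o(\e^{r/2})$. Since $\varepsilon\e^L=\e t_0$, it follows that $\eta_\pi(\varepsilon)\to0$ as $\varepsilon\to0$. Letting first $\varepsilon\to0$ and then $a\to\infty$, we get
$$\lim_{\varepsilon\to0}\limsup_{n\to\infty}\PP(\Delta_n>2\delta\sqrt n)=0.$$
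The standard approximation theorem \cite[Theorem 3.2]{Bi} completes the proof.\qed

\section{Proof of the converse}\label{s:nec}

An interval of length $2A\sqrt n$ is covered by $\lceil A\rceil$ intervals of length $2\sqrt n$. To prove Theorem \ref{T1}(ii), we therefore assume that
$$q=\limsup_{n\to\infty}\ \sup_{b\in\RR}\PP\big(|\hat S(n)-b|\leq\sqrt n\big)>0,$$
and show that $f\in L^2(\mu)$ and $\sigma(f-\mu(f))<\infty$. We do so first for integrable $f$, and then show that $f$ must be integrable.

We shall use the following consequence of the Berry--Esseen theorem. If $\xi$ has variance $v$ and is a sum of independent variables bounded by $A$ in absolute value, then
\begin{equation}\label{E:conc}
\sup_{b\in\RR}\PP(|\xi-b|\leq x)\leq C_0(x+A)/\sqrt v,
\end{equation}
with $C_0$ an absolute constant. By passing to the limit, this also holds for a compound Poisson variable with jumps bounded by $A$. Adding an independent variable to $\xi$ cannot increase the left side.

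\subsection{Proof of Theorem \ref{T1}(ii) when $f$ is integrable}

Subtracting a constant from $f$ does not change $q$, so we assume that $\mu(f)=0$. Fix an integer $L\geq1$ and put $m=\lfloor n\e^{-L}\rfloor$. The function $r\mapsto Z_{\tau_m}(\e^{rK}1)$ increases continuously from $m$ to $\infty$. Let $r_n$ be the point where it equals $n$, and set $\zeta_n=\tau_m+r_n$. By Corollary \ref{C2} and monotonicity, $r_n\to L$ in probability. Unlike $\tau_n$, the time $\zeta_n$ is $\FF_{\tau_m}$-measurable. We first check that it can be used in place of $\tau_n$.

\begin{lemma}\label{L4}
We have $\hat S(n)-Z_{\zeta_n}(f)=o_\PP(\sqrt n)$.
\end{lemma}

\begin{proof}
We claim that for every $g\in L^1(\mu)$,
\begin{equation}\label{E:window}
n^{-1/2}\big(Z_{\zeta_n+u/\sqrt n}(g)-Z_{\zeta_n}(g)\big)\longrightarrow u\mu(g)
\end{equation}
in probability, locally uniformly in $u\in\RR$. By monotonicity, it suffices to treat $g\geq0$ and a fixed $u$. We work on the $\FF_{\tau_m}$-measurable event that $r_n$ and $r_n+u/\sqrt n$ lie in $[0,L+1]$, whose probability tends to $1$.

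Decompose the increment as in \eqref{E:drift}. By Corollary \ref{C2}, the integral term divided by $\sqrt n$ tends to $u\mu(Kg)=u\mu(g)$. For the martingale term, write $g=g_1+g_2$ with $g_1=g\wedge A$. Given $\FF_{\tau_m}$, the increment of $M(g_1)$ has second moment at most
$$|u|n^{-1/2}Z_{\tau_m}(\e^{(L+1)K}Kg_1^2)=O_\PP(\sqrt n),$$
and the increment of $M(g_2)$ has first absolute moment at most
$$2|u|n^{-1/2}Z_{\tau_m}(\e^{(L+1)K}Kg_2)=\sqrt n\,\big(2\e|u|\mu(g_2)+o_\PP(1)\big).$$
Since $\mu(g_2)\to0$ as $A\to\infty$, this proves \eqref{E:window}.

By Proposition \ref{P1}, $Y_{\zeta_n}-n=\sqrt m\,D_m(r_n;1)=O_\PP(\sqrt n)$. So \eqref{E:window} with $g=1$ shows that $\tau_n-\zeta_n=O_\PP(n^{-1/2})$. Then \eqref{E:window} with $g=f$ gives the lemma.
\end{proof}

Condition on $\FF_{\tau_m}$. The children born after $\tau_m$ to the first $m$ individuals form a Poisson process with intensity $\dd s\,Z_{\tau_m}K(\dd y)$, and they have independent progenies. So $Z_{\zeta_n}(f)-Z_{\tau_m}(f)$ is compound Poisson, with jump intensity
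$$\int_0^{r_n}\dd s\int_EZ_{\tau_m}K(\dd y)\,\PP_y(Z_s(f)\in\cdot\,).$$
The jumps of absolute value at most $A$ form an independent summand with variance $Z_{\tau_m}(K\varphi_{r_n})$, where
$$\varphi_r(y)=\int_0^r\EE_y\big(Z_s(f)^2\one_{|Z_s(f)|\leq A}\big)\,\dd s.$$
Since $|\varphi_{r_n}-\varphi_L|\leq A^2|r_n-L|$, Corollary \ref{C2} shows that this variance divided by $n$ tends in probability to $\e^{-L}\mu(\varphi_L)$. Lemma \ref{L4} and \eqref{E:conc} with $x=2\sqrt n$ now give $\e^{-L}\mu(\varphi_L)\leq4C_0^2/q^2$. Letting $A\to\infty$, we obtain
\begin{equation}\label{E:V}
\e^{-L}\int_0^L\EE_\mu\big(Z_s(f)^2\big)\,\dd s\leq4C_0^2/q^2 .
\end{equation}

By Jensen's inequality, the function $\e^{sK}f(y)=\EE_y(Z_s(f))$ therefore belongs to $L^2(\mu)$ for some $s$. The series $\e^{-sK}$ converges in operator norm on both $L^1(\mu)$ and $L^2(\mu)$, so $f=\e^{-sK}\e^{sK}f\in L^2(\mu)$. The case of equality in \eqref{E:second} then yields
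$$\EE_\mu\big(Z_s(f)^2\big)=\|\e^{sK}f\|^2+\int_0^s\e^{s-u}\|\e^{uK}f\|^2\,\dd u .$$
Hence the left side of \eqref{E:V} equals $\int_0^L\e^{-u}\|\e^{uK}f\|^2\dd u$. As $L$ is arbitrary, $\sigma(f)\leq2C_0/q<\infty$.

\subsection{Reduction to the case when $f$ is integrable}

Now let $f$ be only measurable, with $q>0$. We shall find many individuals whose types can be resampled without affecting the rest of the population before time $\tau_n$.

Fix integers $A,\beta\geq1$ and put $\Gamma=\{w\leq\beta,\ |f|\leq A\}$. Suppose that $\mu(\Gamma)>0$, and let $v$ be the variance of $f$ under $\mu(\cdot\mid\Gamma)$. Take $m=\lfloor n\e^{-1/\beta}\rfloor$. By Corollary \ref{C2}, the event
$$\Omega_n=\{1/(2\beta)\leq\tau_n-\tau_m\leq2/\beta\}$$
has probability tending to $1$.

Consider again the children born after $\tau_m$ to the first $m$ individuals. Call such a child, of type $y$, \emph{inert} if three conditions hold: $y\in\Gamma$; it has no offspring before age $2/\beta$; and it wins an independent coin toss with success probability $\e^{-2+2w(y)/\beta}$. A child with type in $\Gamma$ is then inert with probability $\e^{-2}$, whatever its type. So, given $\FF_{\tau_m}$, the inert children form a Poisson process with intensity
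$$\e^{-2}\,\dd s\ \one_\Gamma(y)\,Z_{\tau_m}K(\dd y),$$
independent of the other children and their progenies.

Let $\mathcal G$ be generated by $\FF_{\tau_m}$, the non-inert children with their progenies, and the birth times of the inert children. Given $\mathcal G$, the types of the inert children are i.i.d., with law proportional to $\one_\Gamma\,Z_{\tau_m}K$. By Corollary \ref{C2}, the variance of $f$ under this law tends to $v$ in probability.

All birth times up to $\tau_m+2/\beta$ are $\mathcal G$-measurable, so $\Omega_n\in\mathcal G$. On this event, $\hat S(n)$ is a $\mathcal G$-measurable variable plus the sum of $f$ over the inert children born by time $\tau_n$. The number of these children is $\mathcal G$-measurable, and is at least the number $J_n$ of those born by time $\tau_m+1/(2\beta)$. Moreover,
$$\frac{J_n}{n}\longrightarrow\frac{\e^{-2-1/\beta}\mu(\Gamma)}{2\beta}\geq\frac{\e^{-3}\mu(\Gamma)}{2\beta}\qquad\text{in probability.}$$
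Applying \eqref{E:conc} conditionally on $\mathcal G$, we get $\mu(\Gamma)v\leq2\e^3C_0^2\beta/q^2$. Therefore
$$\iint_{\Gamma\times\Gamma}(f(x)-f(y))^2\mu(\dd x)\mu(\dd y)=2\mu(\Gamma)^2v\leq C\beta,$$
where $C$ depends neither on $A$ nor on $\beta$.

Restrict $y$ to a fixed set of positive measure on which $w$ and $f$ are bounded, and let $A\to\infty$. This gives $\mu(f^2\one_{w\leq\beta})\leq C\beta$ for all large $\beta$, and hence for all $\beta\geq1$. Since $w=K1\in L^2(\mu)$, the Cauchy--Schwarz and Markov inequalities yield
$$\mu\big(|f|\one_{2^j<w\leq2^{j+1}}\big)\leq(C2^{j+1})^{1/2}\,2^{-j}\|w\|,\qquad j\geq0.$$
These bounds are summable, and $\mu(|f|\one_{w\leq1})<\infty$. So $f\in L^1(\mu)$, and Theorem \ref{T1} is proved.\qed

\section{Starting from a fixed type}\label{s:fixed}

\subsection{Proof of Theorem \ref{T2}(i)}

We need a substitute for the measure $c\mu$ in \eqref{E:dom}. It comes from a splitting of the kernel, of the kind used for Harris chains in \cite{Nu}.

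\begin{lemma}\label{L5}
Under the Harris condition, there are a kernel $(\pi_x)$, a probability measure $\alpha$ equivalent to $\mu$, and a constant $c$ with the following properties. For $\mu$-a.e.\ $x$, \eqref{E:dom} holds under $\PP_x$ with $\pi=\pi_x$, and
\begin{equation}\label{E:avg}
\int\pi_x\,\alpha(\dd x)\leq c\mu .
\end{equation}
\end{lemma}

\begin{proof}
Discard the points $x$ such that $K^j(x,\{Kh\neq h\})>0$ for some $j\geq0$. They form a $\mu$-null set which cannot be entered from outside, so we may assume that $Kh=h$ everywhere.

Put $\tilde K=(I+K)/2$ and $T=\tilde K^\ell$. Let $k_1=2^{-\ell}(k\wedge1)$, and choose $\delta>0$ so that the set $F=\{x:\int k_1(x,y)h(y)\mu(\dd y)\geq\delta\}$ has positive measure. Define the nonnegative kernels
$$T_1(x,\dd y)=\one_F(x)k_1(x,y)\mu(\dd y),\qquad R=T-T_1 .$$
Then $T_1(x,\cdot)\leq\delta^{-1}T_1h(x)\,\mu$. Also $\sum_iR^iT_1h\leq h$, because $T_1h=h-Rh$. From $\mu T=\mu$ and the identity $T^j=R^j+\sum_{i<j}R^iT_1T^{j-1-i}$, we get
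$$T^j(x,\cdot)\leq U_x:=\sum_{i\geq0}R^i(x,\cdot)+\delta^{-1}h(x)\mu\qquad\text{for all }j\geq0 .$$
Now $\e^{t(K-I)}=\e^{2t(\tilde K-I)}$ is a convex combination of powers of $\tilde K$. So \eqref{E:dom} holds under $\PP_x$ with $\pi_x=\sum_{i<\ell}U_x\tilde K^iK$.

The nonzero measure $\gamma=\mu T_1=\mu-\mu R$ satisfies $\sum_j\gamma R^j\leq\mu$. Set $\alpha=\sum_{i\geq0}2^{-i-1}\gamma R^i$. Then $\sum_j\alpha R^j\leq\mu$, and in particular $\alpha\leq\mu$. It follows that $\int\pi_x\,\alpha(\dd x)\leq\ell(1+\delta^{-1})\mu$.

It remains to show that $N=\{\dd\alpha/\dd\mu=0\}$ is $\mu$-null. We have $\alpha T\leq\alpha R+\gamma\leq4\alpha$ and $T\geq2^{-\ell}K$. Hence $K(x,N)=0$ for $\mu$-a.e.\ $x\notin N$, so that $K(h\one_N)\leq h\one_N$ a.e. Both sides have the same integral, so they are equal. By Assumption \ref{A}, $\mu(N)$ is $0$ or $1$, and it is $0$ because $\alpha\neq0$. We finally normalize $\alpha$.
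\end{proof}

We now go through Sections \ref{s:suff} and \ref{s:nec} under $\PP_x$, with $\pi=\pi_x$. By \eqref{E:avg}, for a.e.\ $x$ the measure $\pi_x$ integrates any prescribed countable family in $L^1(\mu)$ and vanishes on any prescribed $\mu$-null set. So Lemmas \ref{L1} and \ref{L2} apply to the functions we use, which are controlled by countably many envelopes of the form $g^*$. The specific choice $\pi=c\mu$ was used in just two further places.

The first is Lemma \ref{L3}. The a.s.\ convergence of $\e^{-t}Z_t(h)$ to $W\in(0,\infty)$ holds under $\PP_\mu$, and hence under $\PP_x$ for a.e.\ $x$. The argument for a coboundary needs only \eqref{E:cob} and $\pi_x(h+h^2)<\infty$. Moreover $\sum_k\pi_x(|g-g_k|)<\infty$ for a.e.\ $x$, by \eqref{E:avg}. So for each $g\in L^1(\mu)$, Lemma \ref{L3} and Corollary \ref{C2} hold under $\PP_x$ for a.e.\ $x$. For a given $f$, only countably many functions $g$ are needed afterwards. Indeed, $A$ and $\beta$ may be taken to be integers, and the parameter $r$ in $\e^{rK}1$ may be taken rational. In Proposition \ref{P1}, rational $r_j$, $\theta_j$ and subdivision points suffice, because the limit points are continuous.

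The second is the convergence of \eqref{E:eta} to $0$. By \eqref{E:avg} and the Cauchy--Schwarz inequality,
$$\int\eta_{\pi_x}(\varepsilon)\,\alpha(\dd x)\leq\eta_{c\mu}(\varepsilon)\longrightarrow0\qquad\text{as }\varepsilon\to0.$$
So for each $t_0$, there is a sequence $\varepsilon_k\to0$ along which $\eta_{\pi_x}(\varepsilon_k)\to0$ for a.e.\ $x$. Such a sequence is all that the approximation argument requires. Both parts of Theorem \ref{T1} thus hold under $\PP_x$ for $\mu$-a.e.\ $x$.\qed

\subsection{Proof of Theorem \ref{T2}(ii)}

The example rests on the divergence of ergodic averages over short moving windows, a phenomenon found by Akcoglu and del Junco \cite{AJ}. Let $\ZZ_2$ be the group of $2$-adic integers, and let $E=\ZZ_2\times\{-1,1\}$ with its Haar probability $\mu$. The kernel $K$ replaces $(\omega,\epsilon)$ by $(\omega+1,\epsilon')$, where $\epsilon'$ is a uniform random sign. It is ergodic, because translation by $1$ is ergodic on $\ZZ_2$. Set
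$$\Lambda=\{\omega:\ (\omega\bmod8^j)\geq4^j\text{ for all }j\geq2\},\qquad f(\omega,\epsilon)=\epsilon\one_\Lambda(\omega).$$
The complement of $\Lambda$ has measure at most $\sum_{j\geq2}2^{-j}=1/2$. Since $Kf=0$, we have $\sigma^2(f)=\|f\|^2\in[1/2,1]$.

Start from any $x=(\omega,\epsilon)$. The first coordinate of $\hat X_i$ is $\omega+d_i$, where $d_i$ is the generation of the $i$-th individual. The signs for $i\geq2$ are i.i.d.\ and independent of the genealogy, so
$$\EE_x\big(\hat S(n)^2\big)=\sum_{i\leq n}\PP(\omega+d_i\in\Lambda).$$
The genealogy is a random recursive tree, and it is classical that $d_i$ is distributed as a sum of independent Bernoulli variables with parameters $1,1/2,\ldots,1/(i-1)$.

Given $j\geq2$, choose $k\in[8^j,2\cdot8^j)$ with $\omega+k\equiv4^j/2\pmod{8^j}$, and put $n_j=\lfloor\e^k\rfloor$. Then $\omega+d\notin\Lambda$ whenever $|d-k|<4^j/2$. For $n_j/k\leq i\leq n_j$, we have $\EE((d_i-k)^2)\leq Ck$, so Chebyshev's inequality gives $\PP(\omega+d_i\in\Lambda)\leq C8^j/16^j$. Therefore
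$$n_j^{-1}\EE_x\big(\hat S(n_j)^2\big)\leq8^{-j}+C2^{-j}\longrightarrow0\qquad\text{as }j\to\infty,$$
which completes the proof.\qed

\end{document}
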